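\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\cL{\mathcal{L}}
\newcommand\cI{\mathcal{I}}
\newcommand\cE{\mathcal{E}}
\newcommand\fB{\mathfrak{B}}
\newcommand\fS{\mathfrak{S}}

\title[A given ratio of digit sums in two bases]{An asymptotic formula for the number of integers with a given ratio of digit sums in two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

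\begin{document}
\begin{abstract}
Let $p$ and $q$ be multiplicatively independent bases. Jelinek recently showed that $s_p(n)/s_q(n)$ takes each positive rational value $r$ infinitely often, and bounded the number of solutions $n<N$ from below by a power of $N$. We prove an asymptotic formula for this number. The main term is a constant multiple of $\Psi(N)N^{\gamma}/\sqrt{\log N}$, with an explicit exponent $\gamma$ and an explicit fluctuating factor $\Psi$. For every pair of bases the formula holds for an interval of ratios $r$, and for large bases with $\log p\asymp\log q$ it holds whenever $q^{\eps-1}\le r\le p^{1-\eps}$. It also covers the equation $s_2(n)=s_3(n)$, and shows that its counting function is not asymptotic to $cN^\eta$ for any $c$ and $\eta$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}
For an integer $q\ge2$, let $s_q(n)$ denote the sum of the digits of $n$ in base $q$. Two bases $p,q$ are multiplicatively independent if $\log p/\log q$ is irrational, and one expects the expansions of a number in two such bases to be unrelated. Furstenberg's intersection conjecture \cite{Fu}, proved by Shmerkin \cite{Sh} and by Wu \cite{Wu}, is one form of this principle. Other forms remain open, such as the question of Erd\H{o}s \cite{Er} on the ternary digits of powers of two.

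Senge and Straus \cite{SS} showed that $s_p(n)+s_q(n)$ tends to infinity, and Stewart \cite{St} gave a rate. For coprime bases, Drmota \cite{Dr} proved a local limit theorem for $(s_p(n),s_q(n))$ near its mean. The typical value of $s_p(n)/s_q(n)$ is the irrational number
\[
r_0=\frac{(p-1)\log q}{(q-1)\log p},
\]
so every rational ratio is a large deviation, and is not counted by that theorem. Deshouillers, Habsieger, Laishram and Landreau \cite{DHLL} found many $n$ for which $|s_2(n)-s_3(n)|$ is atypically small. De la Bret\`eche, Stoll and Tenenbaum \cite{BST} proved that the ratios are dense in $\RR^+$. The first result on the counting function
\[
\mathcal C_r(N)=\#\{1\le n<N: s_p(n)/s_q(n)=r\}
\]
is due to Spiegelhofer \cite{Sp}.

\begin{theorem}[Spiegelhofer, 2023]
For $(p,q)=(2,3)$ we have $\mathcal C_1(N)\gg_\eps N^{\log3/\log4-\eps}$.
\end{theorem}

Drmota and Spiegelhofer \cite{DS} then obtained every positive rational ratio in bases $2$ and $3$, and Jelinek \cite{Je} treated general bases.

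\begin{theorem}[Jelinek, 2026]\label{thm_J}
If $p,q$ are multiplicatively independent and $r>0$ is rational, then $\mathcal C_r(N)\gg_\eps N^{\gamma_0-\eps}$ for an explicit $\gamma_0=\gamma_0(p,q,r)>0$.
\end{theorem}

The exponent $\gamma_0$ comes from lowering one digit sum while the other keeps its typical size. For $s_2(n)=s_3(n)$ it is $0.970\ldots$.

In this paper we replace the lower bound by an asymptotic formula. By symmetry we assume $p<q$ throughout. Put $Z_p(x)=1+x+\dots+x^{p-1}$ and
\[
\Gamma(u)=\log_pZ_p(e^{u})+\log_qZ_q(e^{-ru})-1 .
\]
This function is positive and strictly convex, and tends to infinity as $|u|\to\infty$. Let $\theta$ be the point where it is smallest, and set
\begin{equation}\label{eq_xy}
\gamma=\Gamma(\theta),\quad x=e^\theta,\quad y=e^{-r\theta},\quad
\varphi(u)=\frac{Z_p(xe^{2\pi iu})}{Z_p(x)},\quad \psi(u)=\frac{Z_q(ye^{2\pi iu})}{Z_q(y)} .
\end{equation}
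We need a condition on Fourier $\ell^1$-norms, of the kind used in a single base by Fouvry and Mauduit \cite{FM} and by Maynard \cite{May}. For $f:\RR/\ZZ\to[0,1]$ let
\[
\Lambda_{p,k}(f)=\sup_{u}\sum_{0\le n<p^k}\ \prod_{0\le i<k}f\bigl(p^i(u+np^{-k})\bigr),\qquad
\eta_p(f)=\inf_{k\ge1}\frac{\log_p\Lambda_{p,k}(f)}{k}.
\]
The infimum is a limit, because $\Lambda_{p,k}(f)$ is submultiplicative in $k$. We call $r$ \emph{moderate} if
\begin{equation}\label{eq_moderate}
\sup_\alpha\eta_p\bigl(|\varphi(\alpha+\cdot)|\bigr)+\sup_\beta\eta_q\bigl(|\psi(\beta+\cdot)|\bigr)<1 .
\end{equation}
Finally, for $m\ge0$ let $j=\lfloor\log_pN\rfloor-m$ and $j'=\lfloor j\log_qp\rfloor$, and define
\[
\Psi_m(N)=N^{-\gamma}\Bigl(\frac{Z_p(x)}p\Bigr)^{j}\Bigl(\frac{Z_q(y)}q\Bigr)^{j'}\int_0^N x^{s_p(\lfloor u/p^{j}\rfloor)}\,y^{s_q(\lfloor u/q^{j'}\rfloor)}\,du .
\]
The integrand has only $O(p^m)$ steps. Rescaling $u$ by $N$ shows that, for fixed $m$, $\Psi_m(N)$ is a bounded function of the fractional parts of $\log_pN$ and $\log_qN$. We write $\Psi(N)$ for $\Psi_m(N)$ with $m=\lfloor(\log N)^{1/4}\rfloor$.

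\begin{theorem}\label{thm_main}
Let $2\le p<q$ be multiplicatively independent, and let $r=b/a$ be moderate, where $a,b$ are coprime positive integers. There are constants $\fS,c>0$ such that
\begin{equation}\label{eq_main}
\mathcal C_r(N)=\frac{\fS\,\Psi(N)\,N^{\gamma}}{a\sqrt{2\pi\Gamma''(\theta)\log N}}\Bigl(1+O\bigl(e^{-c\sqrt{\log\log N}}\bigr)\Bigr).
\end{equation}
The factor $\Psi$ has the following properties.
\begin{enumerate}
\item $|\log\Psi(N)|\ll_\eps(\log\log N)^\eps$ for every $\eps>0$.
\item For each $\delta>0$ there are $m$ and $C$ such that $|\Psi(N)-\Psi_m(N)|<\delta$ and $1/C\le\Psi(N)\le C$ for all $N$ outside a set of upper logarithmic density less than $\delta$.
\item $\Psi(N)$ has no limit as $N\to\infty$.
\end{enumerate}
If $p,q$ are coprime and $r=1$, then $\fS=\gcd(p-1,q-1)$.
\end{theorem}

The general value of $\fS$ is given in \eqref{eq_S}. Our second theorem verifies the hypothesis.

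\begin{theorem}\label{thm_range}
Let $2\le p<q$.
\begin{enumerate}
\item All $r$ in some open interval around $r_0$ are moderate.
\item For $(p,q)=(2,3)$, the ratio $r=1$ is moderate.
\item Let $A>1$ and $0<\eps<1$. If $p\ge p_0(A,\eps)$ and $q\le p^A$, then every $r$ with $q^{\eps-1}\le r\le p^{1-\eps}$ is moderate.
\end{enumerate}
\end{theorem}

Spiegelhofer \cite{Sp} asked whether the number of $n<N$ with $s_2(n)=s_3(n)$ is asymptotic to $cN^\eta$ for some constants $c,\eta$. The answer is no.

\begin{corollary}
With $\gamma=0.9815\ldots$ and $\Gamma''(\theta)=0.952\ldots$ we have
\[
\#\{n<N:s_2(n)=s_3(n)\}\sim\frac{\Psi(N)N^\gamma}{\sqrt{2\pi\Gamma''(\theta)\log N}}=\frac{N^\gamma}{(\log N)^{1/2+o(1)}} .
\]
\end{corollary}

\begin{remark}
Unlike Theorem \ref{thm_J}, Theorem \ref{thm_main} does not cover every $r$, and our approach cannot do so without progress on a problem of Erd\H{o}s type. The proof shows that $\sum_{n\le N}x^{s_p(n)}y^{s_q(n)}\le N^{\gamma+o(1)}$. As $r\to0$ we have $x\asymp r$ and $\log y\sim r\log(1/r)$, and hence $\gamma\sim\frac{q-1}{2}\log_q y$. If the bound held for all $r$, the single term $n=p^k$ would therefore give
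\[
\limsup_{k\to\infty}\frac{s_q(p^k)}{\log_q p^k}\le\frac{q-1}2 .
\]
For $(p,q)=(2,3)$ we know of no bound for this upper limit other than the trivial one.
\end{remark}

\subsection{Notation}
We write $\e(u)=e^{2\pi iu}$, and $\|u\|$ for the distance from $u$ to $\ZZ$. Heights of rational numbers are logarithmic. Intervals used as index sets are sets of integers. For $j\in\ZZ$ put
\[
\kappa(j)=\lfloor j\log_qp\rfloor,\qquad Q_j=q^{\kappa(j)},\qquad\lambda_j=p^j/Q_j\in[1,q).
\]
A \emph{window} is an interval $[s,t)$ with integers $0\le s\le t$. Its length is usually called $K$. Losses are measured by
\[
\sigma=\sigma(K)=\exp\bigl((\log\log(K+16))^{3/4}\bigr),
\]
which grows more slowly than any positive power of $\log K$. The positive constants $c,C$ may change from line to line. All constants may depend on $p,q,r$ and on fixed auxiliary data such as $\eps,\delta,f,g,\tau$, but never on a window. Some of them are ineffective.

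For $z=(\xi,\zeta)\in\RR^2$ let $|z|=\max(|\xi|,|\zeta|)$ and
\[
w_j(z)=\|p^j\xi\|+\|Q_j\zeta\|\in[0,1],\qquad w_I(z)=\sum_{j\in I}w_j(z).
\]
Thus $w_I$ measures the number of digit changes in $I$, and it satisfies the triangle inequality. When a window is fixed, $w$ means $w_{[s,t)}$. We identify a real number $\xi$ with $(\xi,\xi)$. The \emph{level} of $\xi\ne0$ is the integer $j$ with $1/(2p)\le p^j|\xi|<1/2$. At this position $w_j(\xi)>1/(2q)$. We set
\[
\ell_j(D_1,D_2)=\inf\bigl\{w_{[j+D_1,j+D_2)}(\xi):\xi\text{ has level }j\bigr\},\qquad\ell_j(D)=\ell_j(0,D).
\]
Random variables take finitely many values. Entropy $H$ and mutual information $I(\cdot\,;\cdot)$ use natural logarithms.

\section{Structure of this paper}
Section \ref{sec_prelim} collects the Diophantine and geometric input. Sections \ref{sec_loc} to \ref{sec_exp} prove the three propositions stated below, and Section \ref{sec_main} deduces Theorem \ref{thm_main}. The proof of Theorem \ref{thm_range} in Section \ref{sec_range} is independent of the rest.

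\subsection{Overview of the proof of Theorem \ref{thm_main}}
The weight $x^{s_p(n)}y^{s_q(n)}$ equals $1$ on the integers that we count, and it makes the ratio $r$ typical. We expand each of its two factors in a Fourier series. Under \eqref{eq_moderate}, Shmerkin's theorem bounds the resulting sum of absolute values with a loss of $N^\eps$. On the unwanted frequencies, however, linear forms in logarithms save less than any power of $\log N$. The main task is to bring the loss below this saving.

\begin{definition}
A \emph{segment} for the window $[s,t)$ is a set of the form
\[
\{z_0+(n,n)p^{-t}:n\in\ZZ,\ 0\le n<p^{t-s}/2\},\qquad z_0\in\RR^2 .
\]
The difference of two distinct points of a segment is a real number with level in $[s,t)$. For a random point $X$ of a segment and a random variable $Y$ put
\[
V(X)=\sum_{s\le j<t}\bigl(\EE\,w_j(X)^2\bigr)^{1/2},\qquad V(X\mid Y)=\EE\sum_{s\le j<t}\bigl(\EE[w_j(X)^2\mid Y]\bigr)^{1/2}.
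\]
\end{definition}

The quantity $V(X)$ is comparable to $\EE\,w(X)$ when the digit changes of $X$ occur at predictable positions. The first proposition says that this can be arranged by revealing little information.

\begin{proposition}[Localisation of digit changes]\label{prop_loc}
For every $\delta>0$ there is $A$ with the following property. For every window and every random point $X$ of a segment, there is a random variable $Y$, on an extension of the probability space, such that
\[
I(X;Y)\le\delta\,\EE\,w(X)+A\sigma,\qquad V(X\mid Y)\le A\bigl(\EE\,w(X)+\sigma\bigr).
\]
\end{proposition}

\begin{definition}
A pair of Lipschitz functions $f,g:\RR/\ZZ\to(0,1]$ is \emph{admissible} if $\eta_p(f)+\eta_q(g)<1$. For such a pair we write
\[
W_{[s,t)}(z)=\prod_{s\le i<t}f(p^i\xi)\prod_{\kappa(s)\le i<\kappa(t)}g(q^i\zeta).
\]
\end{definition}

Moving $z$ by $O(p^{-t})$ changes $\log W_{[s,t)}(z)$ and $w_{[s,t)}(z)$ by $O(1)$. We refer to this as bounded distortion.

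\begin{proposition}[Sum over a segment]\label{prop_sum}
Let $(f,g)$ be admissible and $\eps>0$. For every window $[s,t)$ and every segment $\mathcal S$,
\[
\sum_{z\in\mathcal S}W_{[s,t)}(z)\,e^{-\eps w(z)}\le e^{O(\sigma)}.
\]
\end{proposition}

With this bound we can isolate the frequencies that come from the lowest and the highest digits. These give the factors $\fB(\tau)$ and $\Psi(N)$ in the next statement.

\begin{proposition}[Weighted exponential sums]\label{prop_exp}
Let $r$ be moderate and $\tau$ rational. There is a constant $\fB(\tau)$ such that, uniformly for $|\alpha|\le1/(2p-2)$ and $|\beta|\le1/(2q-2)$, and with $\Delta=\alpha^2+\beta^2$,
\begin{multline*}
N^{-\gamma}\sum_{0\le n<N}(x\e(\alpha))^{s_p(n)}(y\e(\beta))^{s_q(n)}\e(\tau n)\\
=\fB(\tau)\Psi(N)\varphi(\alpha)^{\lfloor\log_pN\rfloor}\psi(\beta)^{\lfloor\log_qN\rfloor}
+O\Bigl(e^{-c\sqrt{\log\log N}-c\Delta\log N}+(\log N)^{-2}\Bigr).
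\end{multline*}
\end{proposition}

Theorem \ref{thm_main} follows by the saddle point method, once $\Psi(N)$ and $\fS$ have been bounded from below.

\section{Preliminaries}\label{sec_prelim}
Let $n_k$ be an integer nearest to $p^k\xi$. Then $|n_k-pn_{k-1}|\le p$, and this difference vanishes if $\|p^{k-1}\xi\|<1/(2p)$. The same holds in base $q$. Hence, for integers $i$ and $G\ge1$,
\begin{equation}\label{eq_exp}
\xi=\frac n{p^i}+\sum_{i<k\le i+G}\frac{d_k}{p^k}+O(p^{-i-G})
=\frac{n'}{Q_i}+\sum_{\kappa(i)<k\le\kappa(i+G)}\frac{d'_k}{q^k}+O(p^{-i-G}).
\end{equation}
Here $n,n'$ are nearest integers to $p^i\xi,Q_i\xi$, and the integers $d_k,d_k'$ are at most $q$ in absolute value. In each sum, the number of nonzero terms is at most the number of $j\in[i,i+G)$ with $w_j(\xi)\ge1/(2q)$.

By multiplicative independence, $p^uq^v$ has height $\asymp|u|+|v|$. In particular, $\lambda_j/\lambda_{j'}$ has height $\asymp|j-j'|$. We use the following case of Matveev's theorem \cite{Mat}; see \cite[Theorem 1.1]{Bu} for this form of it.

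\begin{lemma}\label{lem_baker}
Let $D\ge1$, let $\rho>0$ be rational of height at most $D$, and let $u,v$ be integers with $|u|,|v|\le h$. If $\rho p^uq^v\ne1$, then $|\rho p^uq^v-1|\ge\exp(-CD\log(2+h/D))$.
\end{lemma}

For positive integers $D,R$, we say that $j$ has a \emph{$(D,R)$-gap} if some real $\xi$ with level in $[j,j+D)$ satisfies $w_i(\xi)<1/(2q)$ for all $i\in[j+D,j+RD)$. The next lemma is Stewart's argument \cite{St}, applied to two positions at once.

\begin{lemma}\label{lem_gap}
Let $h=|j-j'|$. There is a constant $C_0\ge 3$ such that, if $j$ and $j'$ both have a $(D,R)$-gap and $h\ge C_0D$, then $R<C_0\log(h/D)$. Moreover, for integers $1\le D_1\le D_2\le h$,
\begin{equation}\label{eq_stewart}
\ell_j(D_1,D_2)+\ell_{j'}(D_1,D_2)\ge c\,\frac{\log(D_2/D_1)}{\log\log(16h/D_1)}-1 .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $R$ is large. If $\xi$ gives the gap at $j$, then $1/2\le p^{j+D}|\xi|<p^D$. So \eqref{eq_exp} with $i=j+D$ gives $\lambda_{j+D}=(n/n')(1+O(p^{-(R-1)D}))$, with $0<|n|,|n'|\le p^D$. The same holds for $j'$. Thus
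\[
\rho\,\lambda_{j+D}/\lambda_{j'+D}=1+O(p^{-(R-1)D})
\]
for a rational $\rho>0$ of height $O(D)$. If $C_0$ is large, comparing heights shows that the left side is not $1$, and Lemma \ref{lem_baker} gives the first claim.

For the second, take $R=\lceil C_0\log(16h/D_1)\rceil$. For every $D=R^\nu D_1$ with $\nu\ge0$ and $RD\le D_2$, one of $j,j'$ has no $(D,R)$-gap. Each such $D$ contributes at least $1/(2q)$ to the left side of \eqref{eq_stewart}.
\end{proof}

\begin{lemma}\label{lem_count}
There is $c_0>0$ such that, for large $m$ and $1\le T\le m$, any interval of length $e^{c_0m}$ contains at most $\exp(CT\log(2m/T))$ integers $j$ with $\ell_j(m)\le T$.
\end{lemma}
\begin{proof}
For each such $j$ choose $\xi$ of level $j$ with $w_{[j,j+m)}(\xi)\le2T$, and apply \eqref{eq_exp} with $i=j$ and $G=m$. The two digit strings have $O(T)$ nonzero entries, so there are at most $\exp(CT\log(2m/T))$ possibilities. They determine $p^j\xi$ and $Q_j\xi$, and hence $\lambda_j$, up to $O(p^{-m})$. By Lemma \ref{lem_baker}, $|\lambda_j-\lambda_{j'}|\ge(2+|j-j'|)^{-C}$ for $j\ne j'$. So different $j$ in the interval give different strings if $c_0$ is small.
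\end{proof}

For a nonzero integer $n$, let $n^*$ be its largest positive divisor coprime to $pq$. We need two consequences of the subspace theorem due to Evertse \cite[Corollary 1 and Theorem 2]{Ev}.

\begin{lemma}\label{lem_evertse}
Let $n_1,\dots,n_k$ be nonzero integers.
\begin{enumerate}
\item If their sum vanishes and no nonempty proper subsum does, then
\[
\max_i|n_i|\ll_k\gcd(n_1,\dots,n_k)\,(n_1^*\cdots n_k^*)^2 .
\]
\item If no nonempty subsum vanishes, then $|\sum n_i|\gg_{k,\eps}\max|n_i|^{1-\eps}/(n_1^*\cdots n_k^*)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem_pair}
There is $c>0$ such that, for integers $R\ge4$ and $D\ge D_0(R)$, and for $RD\le|j-j'|\le2RD$,
\[
\ell_j(D,RD)+\ell_{j'}(D,RD)\ge c\sqrt R-1 .
\]
\end{lemma}
\begin{proof}
Let $\xi,\xi'$ have levels $j,j'$, and put $T=w_{[j+D,j+RD)}(\xi)+w_{[j'+D,j'+RD)}(\xi')$. Let $\xi_p,\xi_q$ be the two approximations \eqref{eq_exp} with $i=j+D$ and $i+G=j+\lfloor RD/2\rfloor$. Define $\xi_p',\xi_q'$ in the same way. Then
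\[
|\xi_p\xi'_q|\asymp p^{-j-j'},\qquad \xi_p\xi_q'-\xi_p'\xi_q\ll p^{-j-j'-RD/2}.
\]
Expanding the two products gives two groups of nonzero terms, $k\ll(1+T)^2$ in all. Each term is an integer of size $e^{O(D)}$ times some $p^{-u}q^{-v}$. The exponents $u$ in different groups differ by at least $RD/2$. So a quotient of terms from different groups has height at least $cRD-O(D)$.

Multiply all terms by $p^lQ_l$, where $l=\max(j,j')+RD$. We obtain integers $n_1,\dots,n_k$ with $n_i^*\le e^{O(D)}$. The sum of the first group has absolute value $B$ with $1\le B\le e^{O(RD)}$, and the total sum is $O(Bp^{-RD/2})$.

Suppose that $k\le c_1R$ for a small constant $c_1$. By Lemma \ref{lem_evertse}(1), quotients of terms in a minimal vanishing subsum have height $O(kD)+O_R(1)$. For large $D$, such a subsum therefore lies within one group. Delete minimal vanishing subsums until none remains. This changes the sum of neither group, so some remaining term has size at least $B/k$. Lemma \ref{lem_evertse}(2) now gives
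\[
Bp^{-RD/2}\gg_{R,\eps}B^{1-\eps}e^{-O(kD)},
\]
which is false for small $c_1,\eps$ and large $D$. Hence $k>c_1R$, and the lemma follows.
\end{proof}

The next two lemmas turn these statements about pairs into counting statements.

\begin{lemma}\label{lem_roots}
Let $\eps>0$. If $I$ consists of $2^\nu$ consecutive integers, then $\sum_{j\in I}e^{-\eps\ell_j(2^\nu)}\ll_\eps1$.
\end{lemma}
\begin{proof}
Put $\rho(u)=u_0^2+\sqrt u$, with $u_0$ a large integer such that $2^{u_0}\sum_{u\ge1}e^{-\eps\rho(u)}\le1/2$. Then choose $n_0$ large. If $n\ge n_0$, $n'\ge n+u_0$ and $2^{n'}\le|j-j'|<2^{n'+1}$, we have
\begin{equation}\label{eq_rho}
\ell_j(2^n,2^{n'})+\ell_{j'}(2^n,2^{n'})\ge2\rho(n'-n).
\end{equation}
Indeed, the left side is at least $4u_0^2$ by Lemma \ref{lem_pair} with $R=2^{u_0}$, and at least $4\sqrt{n'-n}$ by \eqref{eq_stewart}.

Attach to $j\in I$ a sequence $n_0<n_1<\dots<n_k$ as follows. Let $n_{i+1}$ be the least $n\in[n_i+u_0,\nu]$ with $\ell_j(2^{n_i},2^n)\ge\rho(n-n_i)$, and stop if there is none. Then $\ell_j(2^\nu)\ge\sum_i\rho(n_{i+1}-n_i)$.

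If $j\ne j'$ have the same sequence, then by \eqref{eq_rho} the integer $\lfloor\log_2|j-j'|\rfloor$ lies in $[0,n_0)$ or in some $[n_i,n_i+u_0)$. A set of integers on which $\lfloor\log_2|j-j'|\rfloor$ takes at most $l$ values has at most $2^l$ elements. This follows by induction: if $n$ is the largest value, cover the set by two half-open intervals of length $2^n$. So at most $2^{n_0+(k+1)u_0}$ integers share a sequence, and our sum is at most
\[
2^{n_0+u_0}\sum_{k\ge0}\Bigl(2^{u_0}\sum_{u\ge1}e^{-\eps\rho(u)}\Bigr)^k\ll1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_chain}
Let $t_0>\dots>t_k\ge t_0-K$ be integers whose gaps $G_i=t_{i-1}-t_i$ all exceed a sufficiently large constant. Call $i$ \emph{special} if $\ell_{t_i}(\sqrt{G_i})\le\sqrt{\log G_i}$. Then
\[
k\le\sum_{i}\log\log G_i\le2\sum_{i\text{ not special}}\log\log G_i+O(\sigma(K)).
\]
\end{lemma}
\begin{proof}
Write $\Sigma=\sum_i\log\log G_i$. Let $i<i'$ be special, with $\log G_i,\log G_{i'}\in[2^\nu,2^{\nu+1})$, and let $h=t_i-t_{i'}\ge G_{i'}$. By \eqref{eq_stewart} with $D_1=1$ and $D_2=\lfloor\exp(2^{\nu-1})\rfloor$, we have $\log\log(16h)\gg2^{\nu/2}$. Since $\log(16h)\le2\prod_{i<l\le i'}\log G_l$, it follows that $\sum_{i<l\le i'}\log\log G_l\gg2^{\nu/2}$.

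Thus at most $1+C2^{-\nu/2}\Sigma$ special indices belong to a given $\nu$, and each contributes at most $\nu+1$ to $\Sigma$. Only large $\nu$ with $\nu\ll\log\log K$ occur. The special indices therefore contribute at most $\Sigma/2+O((\log\log K)^2)$.
\end{proof}

Our last input is Shmerkin's theorem on convolutions. The following statement is \cite[Theorem 1.11]{Sh}, applied to the model of \cite[Lemma 7.1 and Theorem 7.2]{Sh} and converted to a bound for intervals as in \cite[Lemma 1.7]{Sh}.

\begin{lemma}\label{lem_shmerkin}
Let $B_1,B_2\ge2$ be multiplicatively independent integers, and let $e_1+e_2\le1$. Let $\mu_i$ be the law of a number in $[0,1]$ whose base $B_i$ digits are independent and identically distributed, no digit having probability above $B_i^{-e_i}$. Then
\[
(\mu_1\times\mu_2)\{(u,v):|u-\lambda v-u_0|\le\rho\}\ll_\eps\rho^{e_1+e_2-\eps},
\]
uniformly for $u_0\in\RR$, $0<\rho\le1$ and $\lambda$ in a compact subset of $(0,\infty)$.
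\end{lemma}

\begin{corollary}\label{cor_block}
Let $(f,g)$ be admissible. There is a function $1\le\mathcal N(m)=e^{o(m)}$ with the following property. Take a piece of a line of slope $1$ on which $\xi$ varies by at most $p^{-j}$, and cut it into parts according to the value of $\lfloor2p^{j+m}\xi\rfloor$. Then the suprema of $W_{[j,j+m)}$ over the parts have sum at most $\mathcal N(m)$.
\end{corollary}
\begin{proof}
For $0\le n<p^k$, let $f_n\le1$ be the supremum of $\prod_{0\le i<k}f(p^iu)$ on $[np^{-k},(n+1)p^{-k}]$. Define $g_n$ likewise in base $q$. Write $\sum f_n=p^{ke_1}$ and $\sum g_n=q^{ke_2}$. By admissibility and bounded distortion, we can fix $k$ with $e_1+e_2<1$. Apply Lemma \ref{lem_shmerkin} in bases $p^k,q^k$, with digit probabilities proportional to $f_n$ and $g_n$.

The point $(u,v)=(p^j\xi,Q_j\zeta)\bmod1$ lies in a product $\mathcal R$ of two digit intervals of length $\asymp p^{-m}$ such that
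\[
W_{[j,j+m)}(z)\ll p^{m(e_1+e_2)}(\mu_1\times\mu_2)(\mathcal R).
\]
As $z$ moves along the piece, $(u,v)$ moves along $O(1)$ lines $u-\lambda_jv=u_0$, and each $\mathcal R$ is met by $O(1)$ parts. So the sum is $O_\eps(p^{\eps m})$.
\end{proof}

\section{Localisation of the digit changes}\label{sec_loc}
In this section we prove Proposition \ref{prop_loc}. We use Gibbs' inequality
\begin{equation}\label{eq_gibbs}
H(X)\le\log\sum_zF(z)-\EE\log F(X)\qquad(F>0).
\end{equation}
We also use that a variable with $O(1)$ values, which differs from one given value with probability $P$, has entropy $O(\sqrt P)$.

A function $\phi$ on a segment \emph{separates the level} $j$ if $\phi(z)\ne\phi(z')$ whenever $z-z'$ has level $j$. Functions which between them separate all levels of the window determine the point.

Let $\chi_j(z)$ be a point of $(\frac1{8q}\ZZ/\ZZ)^2$ nearest to $(p^j\xi,Q_j\zeta)$. If $w_j(z-z')\ge1/(2q)$, then $\chi_j(z)\ne\chi_j(z')$. In particular, $\chi_j$ separates the level $j$. Since $\chi_j(z)\ne0$ implies $w_j(z)\ge1/(16q)$, we have
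\begin{equation}\label{eq_chi}
H(\chi_j(X))\ll\bigl(\EE\,w_j(X)^2\bigr)^{1/2}\le\bigl(\EE\,w_j(X)\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem_skeleton}
For every $\eps>0$ there is $A_\eps\ge1$ with the following property. On every segment there are a function $T$ and a set $J=J(T)\subset[s,t)$ such that distinct points with the same value of $T$ have a difference with level in $J$. Moreover, for every random point $X$,
\[
H(T(X))\le\eps\,\EE\,w(X)+A_\eps\sigma,\qquad\EE|J|\le A_\eps\bigl(\EE\,w(X)+\sigma\bigr).
\]
\end{lemma}
\begin{proof}
Let $G$ be a large integer depending on $\eps$. Given $z$, put $t_0=t$, and let $t_i$ be the largest $j\in[s,t_{i-1}-G]$ with
\begin{equation}\label{eq_link}
w_{[j,t_{i-1})}(z)\ge\tfrac12\ell_j(t_{i-1}-j).
\end{equation}
Stop when there is none. Put $T(z)=(t_0,\dots,t_k)$ and $J=[s,t)\cap\bigcup_i[t_i-G,t_i]$.

Suppose that $T(z)=T(z')$ and that $z-z'$ has level $j\notin J$. Let $t_{i-1}$ be the least term above $j$. Then \eqref{eq_link} fails for both $z$ and $z'$, so $w_{[j,t_{i-1})}(z-z')<\ell_j(t_{i-1}-j)$. This contradicts the definition of $\ell_j$.

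Write $G_i=t_{i-1}-t_i$. By \eqref{eq_link}, $\sum_i\ell_{t_i}(G_i)\le2w(z)$. If $i$ is not special and $G$ is large, then $\log\log G_i\le\eps\,\ell_{t_i}(G_i)$. So Lemma \ref{lem_chain} gives
\[
k\le\sum_i\log\log G_i\le4\eps w(z)+O(\sigma),
\]
which bounds $|J|$. Next, Lemma \ref{lem_roots} and a dyadic decomposition show that, for large $G$ and every integer $u$,
\[
\sum_{j\le u-G}(\log(u-j))^{-2}e^{-\eps\ell_j(u-j)}\le\tfrac12 .
\]
Hence the numbers $F(T)=\prod_i(\log G_i)^{-2}e^{-\eps\ell_{t_i}(G_i)}$ have sum at most $2$. By \eqref{eq_gibbs}, $H(T(X))\le10\eps\,\EE\,w(X)+O(\sigma)$. It remains to replace $\eps$ by $\eps/10$.
\end{proof}

We now add conditionally independent copies of $X$, a device familiar from the sumset theory of entropy (see \cite{Tao}). Digit changes inside $J$ overlap in the sum, so the sum has fewer of them per copy.

\begin{proof}[Proof of Proposition \ref{prop_loc}]
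Let $0<\eps\le\eps_0$. Let $(T,J)$ and $(T_0,J_0)$ be given by Lemma \ref{lem_skeleton} for $\eps$ and $\eps_0$, and evaluated at $X$. Put $E=\EE\,w(X)$ and $E'=\EE\,w_J(X)\le E$. The point $X$ is determined by $T$, $T_0$ and the $\chi_j(X)$ with $j\in J\cap J_0$. Apply \eqref{eq_chi} conditionally on $(T,T_0)$, together with $C\sqrt u\le\eps_0/A_{\eps_0}+Bu$, where $B>0$ depends only on $\eps_0$. This gives
\begin{equation}\label{eq_HX}
H(X)\le3\eps_0E+BE'+O(\sigma).
\end{equation}
Since $V(X\mid X)=E$, the choice $Y=X$ proves the proposition for large $\delta$.

Let $\delta_*$ be the infimum of the $\delta$ for which the proposition holds, and suppose that $\delta_*>0$. Take $\eps_0=\delta_*/12$ and $\rho=\min(1/2,\delta_*/(4B))$. Choose $\eps\le\eps_0$ so small that
\[
\delta_1:=\eps+(\delta_*+\eps)(1-\rho+\eps)<\delta_* .
\]
We prove the proposition for $\delta=\max(\delta_*/2,\delta_1)$, which is a contradiction. If $E'\le\rho E$, then $Y=X$ works by \eqref{eq_HX}. So assume $E'>\rho E$.

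Let $k=\lceil A_\eps/\eps\rceil$. Let $X_1=X,X_2,\dots,X_k$ be independent and identically distributed given $T$, and put $S=X_1+\dots+X_k$. Using $w_j\le1$ on $J$ and the triangle inequality elsewhere, we get
\[
\EE\,w(S)\le\EE|J|+k(E-E')\le k(1-\rho+\eps)E+O(\sigma).
\]
The point $S$ lies in one of $k$ disjoint segments. Let $Y_1$ record which. For each value of $(T,Y_1)$, apply the proposition with $\delta_*+\eps$ to the conditional law of $S$. This produces a variable $Y_2$, which we take to be independent of $(X_1,\dots,X_k)$ given $(S,T)$. Put $Y=(T,Y_1,Y_2)$.

Mutual information is superadditive for independent variables, so by symmetry
\begin{align*}
I(X;Y)&\le H(T)+\tfrac1k\,I(X_1,\dots,X_k;Y_1,Y_2\mid T)\\
&\le H(T)+\tfrac1k\bigl(\log k+I(S;Y_2\mid T,Y_1)\bigr)\le\delta_1E+O(\sigma).
\end{align*}
We also have $V(S\mid Y)\ll E+\sigma$. To pass from $S$ to $X$, note that $w_j(X)\le2w_j(S)$ or $w_j(X)\le2w_j(S-X)$. Therefore
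\[
w_j(X)^2\le4w_j(S)^2+2w_j(X)w_j(S-X).
\]
Given $T$, the last term has expectation at most $2k\,\EE[w_j(X)\mid T]^2$, by independence. Take expectations given $Y$, then square roots, and apply Jensen's inequality conditionally on $T$. Summing over $j$, we obtain
\[
V(X\mid Y)\le2V(S\mid Y)+\sqrt{2k}\,E\ll E+\sigma.\qedhere
\]
\end{proof}

\section{Summation over a segment}\label{sec_sum}
In this section we prove Proposition \ref{prop_sum}. It follows from Proposition \ref{prop_loc} and the next lemma.

\begin{lemma}\label{lem_entropy}
Let $(f,g)$ be admissible and $\eps>0$. Every random point $X$ of a segment satisfies
\[
H(X)\le-\EE\log W_{[s,t)}(X)+\eps V(X)+O(\sigma).
\]
\end{lemma}
\begin{proof}
We may assume that $K$ is large. All terms $o(\cdot)$ below are uniform as $K\to\infty$. Write $v_j=(\EE\,w_j(X)^2)^{1/2}\le1$, $V_I=\sum_{j\in I}v_j$ and $V=V(X)$. By the inequalities of Markov and Minkowski,
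\begin{equation}\label{eq_markov}
\mathbb P(w_I(X)\ge u)^{1/2}\le V_I/u .
\end{equation}
With $c_0$ from Lemma \ref{lem_count}, put
\[
m_1=\lceil(\log\log K)^2\rceil,\qquad m_0=\lceil c_0^{-1}\log(3m_1)\rceil,\qquad m_2=\lfloor e^{c_0m_1}\rfloor .
\]
We construct three families of functions which together separate all levels.

\emph{First family.} By Lemma \ref{lem_count}, there is a constant $\delta>0$ such that any $3m_1$ consecutive integers include at most $m_1^{1/5}$ integers $i$ with $\ell_i(m_0)\le\delta m_0$. Cut the window from the left into blocks of length $m_0$, the last one possibly shorter. Call a block $B=[j,j+m_0)$ \emph{regular} if it contains no such $i$ and $j+2m_0\le t$. For regular $B$ put
\[
\phi_B(z)=\begin{cases}*&\text{if }w_{[j,j+2m_0)}(z)<\delta m_0/2,\\ \lfloor2p^{j+m_0}\xi\rfloor&\text{otherwise.}\end{cases}
\]
By the triangle inequality, $\phi_B$ separates every level in $B$. The union $\cE_0$ of the other blocks has at most $m_1^{1/4}$ elements among any $m_1$ consecutive integers.

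\emph{Second family.} Let $j\in\cE_0$ satisfy $j+m_1\le t$ and $\ell_j(m_1)>m_1^{1/3}$. Put $\phi_j(z)=*$ if $w_{[j,j+m_1)}(z)<m_1^{1/3}/2$, and $\phi_j(z)=\chi_j(z)$ otherwise. This function separates the level $j$. By \eqref{eq_markov},
\begin{equation}\label{eq_second}
\sum_jH(\phi_j(X))\ll m_1^{-1/3}\sum_jV_{[j,j+m_1)}\le m_1^{-1/12}V .
\end{equation}
Let $\cE_1$ be the rest of $\cE_0$. By Lemma \ref{lem_count}, any $m_2$ consecutive integers include at most
\[
n:=m_1+\exp(Cm_1^{1/3}\log m_1)
\]
elements of $\cE_1$. Note that $\log n=o((\log\log K)^{3/4})$.

\emph{Third family.} We find a set $F\subset[s,t)$ such that $(\chi_i)_{i\in F}$ separates all levels in $\cE_1$ and
\begin{equation}\label{eq_third}
V_F=o(V)+O(\sigma).
\end{equation}
Let $R=\lceil C_0\log K\rceil$ and $\nu_0=\lfloor\log m_2/\log R\rfloor\asymp\log\log K$, and let $\mathcal D=\{R^\nu:0\le\nu<\nu_0\}$.

First put into $F$ every $j\in\cE_1$ which satisfies $j+m_2>t$ or has a $(D,R)$-gap for some $D\in\mathcal D$. By Lemma \ref{lem_gap}, the positions in the window with a $(D,R)$-gap are less than $C_0D\le m_2$ apart. So we have added at most $(\nu_0+1)n\ll\sigma$ elements.

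Next put into $F$ every other $j\in\cE_1$ with $v_j\le n^{-2}V_{[j,j+m_2)}$. These contribute at most $V/n$ to $V_F$.

Each remaining $j\in\cE_1$ has $V_{[j,j+R^{\nu_0})}<n^2v_j$. So there is $D_j\in\mathcal D$ with
\[
V_{[j+D_j,j+RD_j)}\le(n^{2/\nu_0}-1)\,V_{[j,j+D_j)},
\]
and here $n^{2/\nu_0}-1=o(1)$. Working from left to right, cover the remaining $j$ by disjoint intervals $[j,j+D_j)$. For each chosen interval, add $[j+D_j,j+RD_j)$ to $F$. This gives \eqref{eq_third}. Since $j$ has no $(D_j,R)$-gap, the functions $\chi_i$ with $i\in[j+D_j,j+RD_j)$ jointly separate all levels in $[j,j+D_j)$.

\emph{Conclusion.} We bound $H(X)$ by the chain rule. We reveal the second and third families first. By \eqref{eq_chi}, \eqref{eq_second} and \eqref{eq_third}, they have entropy $o(V)+O(\sigma)$. We then reveal the $\phi_B$ from left to right. When we reach $B=[j,j+m_0)$, all levels below $j$ have been separated. So the values of $X$ that are still possible lie on a piece as in Corollary \ref{cor_block}.

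Let $P_B=\mathbb P(\phi_B(X)\ne*)$. We first reveal whether $\phi_B(X)=*$, and if not, we apply \eqref{eq_gibbs} to the suprema in Corollary \ref{cor_block}. As $W_B\le1$, the conditional entropy of $\phi_B(X)$ is at most
\[
C\sqrt{P_B}+P_B\log\mathcal N(m_0)-\EE\log W_B(X).
\]
By \eqref{eq_markov}, $\sum_B\sqrt{P_B}\le4V/(\delta m_0)$. Since $\log\mathcal N(m_0)=o(m_0)$, the first two terms sum to $o(V)$. The last terms sum to at most $-\EE\log W_{[s,t)}(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sum}]
Let $\Sigma$ be the sum in question, and let $X$ have law proportional to its terms. Take $A$ and $Y$ from Proposition \ref{prop_loc} with $\delta=\eps/2$. Apply Lemma \ref{lem_entropy}, with $\eps/(2A)$ in place of $\eps$, to the law of $X$ given each value of $Y$. Then
\begin{align*}
\log\Sigma&=I(X;Y)+H(X\mid Y)+\EE\log W_{[s,t)}(X)-\eps\,\EE\,w(X)\\
&\le I(X;Y)+\frac{\eps}{2A}V(X\mid Y)-\eps\,\EE\,w(X)+O(\sigma)\le O(\sigma).\qedhere
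\end{align*}
\end{proof}

\section{Weighted exponential sums}\label{sec_exp}
In this section we prove Proposition \ref{prop_exp}. Let $r,\alpha,\beta,\Delta$ be as in its statement. For real $u$ let $\delta_i(u)=\lfloor u/p^i\rfloor\bmod p$ and $\delta_i'(u)=\lfloor u/q^i\rfloor\bmod q$. Put $\cL_t=p^{-t}\ZZ\times Q_t^{-1}\ZZ$ and
\begin{align*}
U^{\alpha,\beta}_{s,t}(u)&=\prod_{s\le i<t}\frac{p\,(x\e(\alpha))^{\delta_i(u)}}{Z_p(x)}\prod_{\kappa(s)\le i<\kappa(t)}\frac{q\,(y\e(\beta))^{\delta'_i(u)}}{Z_q(y)},\qquad U_{s,t}=U^{0,0}_{s,t},\\
\Phi_{s,t}(z)&=\prod_{s\le i<t}\varphi(\alpha+p^i\xi)\prod_{\kappa(s)\le i<\kappa(t)}\psi(\beta-q^i\zeta).
\end{align*}

\begin{lemma}\label{lem_square}
Let $c>0$ be sufficiently small. For every window $[s,t)$ of length $K$, every axis-parallel square $\mathcal Q$ of side $p^{-s}$, and uniformly in $\tau\in\RR$,
\[
\sum_{z\in\cL_t\cap\mathcal Q}\frac{|\Phi_{s,t}(z)|\,e^{cw(z)}}{(1+p^t|\zeta-\xi+\tau|)^{1-c}}\le\frac{e^{O(\sigma)-c\Delta K}}{(1+p^s\inf_{\mathcal Q}|\zeta-\xi+\tau|)^{1-c}} .
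\]
\end{lemma}
\begin{proof}
For fixed $k$, $\Lambda_{p,k}$ is continuous in the uniform norm. So, by \eqref{eq_moderate}, for each $(\alpha_0,\beta_0)$ the pair
\[
f=\min(1,|\varphi(\alpha_0+\cdot)|+\rho),\qquad g=\min(1,|\psi(\beta_0-\cdot)|+\rho)
\]
is admissible for small $\rho>0$. By compactness there are $\eps>0$ and finitely many admissible pairs such that, for every $(\alpha,\beta)$, one of them dominates $|\varphi(\alpha+\cdot)|^{1-\eps}$ and $|\psi(\beta-\cdot)|^{1-\eps}$.

We have $|\varphi(u)|\le e^{-c\|u\|^2}$. Put $u_i=p^i\xi$ and $\Sigma=\sum_{s\le i<t}\|\alpha+u_i\|^2$. From $(p-1)|\alpha|\le p\|\alpha+u_i\|+\|\alpha+u_{i+1}\|$ we get $\alpha^2K\ll1+\Sigma$, and hence $\sum\|u_i\|^2\ll1+\Sigma$. Also $\|u_{i+1}\|=p\|u_i\|$ when $\|u_i\|<1/(2p)$, so summing geometric progressions gives $\sum\|u_i\|\ll1+\sum\|u_i\|^2$. The same holds in base $q$. Thus, for small $c$ and one of our pairs,
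\[
|\Phi_{s,t}(z)|e^{cw(z)}\ll e^{-c\Delta K}\,W_{[s,t)}(z)e^{-cw(z)} .
\]

Let $0\le k\le K$. The points of $\mathcal Q$ with $|\zeta-\xi+\tau|\le p^{k-t}$ are covered by squares of side $O(p^{k-t})$, centred at the points of $O(1)$ segments for the window $[s,t-k)$. On each such square, $W_{[s,t-k)}e^{-cw_{[s,t-k)}}$ varies by a bounded factor. By admissibility, the sum of $W_{[t-k,t)}$ over the points of $\cL_t$ in the square is $O(p^{(1-2c)k})$ if $c$ is small. By Proposition \ref{prop_sum}, the numerators belonging to these points of $\mathcal Q$ sum to at most $p^{(1-2c)k}e^{O(\sigma)-c\Delta K}$. The same bound with $k=K$ holds for all of $\mathcal Q$.

If $p^s\inf_{\mathcal Q}|\zeta-\xi+\tau|\le1$, the lemma follows by summing over $k$. Otherwise it follows from the bound for all of $\mathcal Q$.
\end{proof}

Let $\omega$ be either the constant $1$ or the $1$-periodic function $\omega^\flat$ equal to $\frac43\mathbf 1_{[1/8,7/8)}$ on $[0,1)$. Put $\widehat\omega(v)=\int_0^1\omega(u)\e(uv)\,du$, so that $|\widehat\omega(v)|\le\min(1,C/|v|)$. Expanding the factors belonging to each base in a Fourier series gives, for every bounded interval $\cI\subset\RR$,
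\begin{equation}\label{eq_fourier}
\int_{\cI}U^{\alpha,\beta}_{s,t}(u)\,\omega(u/p^s)\,\omega(u/Q_s)\,du=\sum_{z\in\cL_t}A_{s,t}(z)\int_{\cI}\e((\zeta-\xi)u)\,du,
\end{equation}
where $A_{s,t}(z)=\Phi_{s,t}(z)\widehat\omega(p^s\xi)\widehat\omega(-Q_s\zeta)$. Both series converge in $L^2(\cI)$. The integrals on the right are $\ll\max(|\cI|,p^t)/(1+p^t|\zeta-\xi|)$, and the double series converges absolutely by the following bound. For small $c$ and every $D\in\{1,2,\dots,\infty\}$,
\begin{equation}\label{eq_master}
\sum_{z\in\cL_t,\ |z|\le p^{D-t}}\frac{|A_{s,t}(z)|\,(1+p^s|z|)^c\exp(c\,w_{(-\infty,t)}(z))}{(1+p^t|\zeta-\xi|)^{1-c}}\le e^{O(\sigma(\min(D,K)))}.
\end{equation}
To see this, note that $w_{(-\infty,s)}(z)\ll\log(2+p^s|z|)$. If $D\ge K$, apply Lemma \ref{lem_square} to the squares $p^{-s}((n,n')+[0,1)^2)$, and use that
\[
\sum_{n,n'\in\ZZ}\frac{(1+|n|+|n'|)^{O(c)}}{(1+|n|)(1+|n'|)(1+|n-n'|)}<\infty .
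\]
If $D<K$, use $|A_{s,t}|\le|\Phi_{t-D,t}|$ and apply the lemma to $O(1)$ squares for the window $[t-D,t)$.

We say that $j\le t-2$ \emph{obstructs} $t$ if $\ell_j((t-j)/2)<\sqrt{\log(t-j)}$.

\begin{lemma}\label{lem_tail}
Let $[s,t)$ have length at most $K$, and let $d\ge2$ and $k\ge0$ be integers. If no $j\in[s-k,t-d]$ obstructs $t$, then
\[
\sum_{z\in\cL_t,\ |z|>p^{d-t}}\frac{|A_{s,t}(z)|}{1+p^t|\zeta-\xi|}\ll e^{-c\sqrt{\log d}}+e^{O(\sigma(K))-ck}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq_master}, the terms with $|z|\ge p^{k-s}/2$ give the second summand. Split the other terms into ranges $p^{D-t}<|z|\le p^{2D-t}$, where $D=d,2d,4d,\dots$. Suppose that such a term has $|\zeta-\xi|\le p^{D/2-t}$. Then $\xi$ has a level $j\in[s-k,t-D)$. Since $j$ does not obstruct $t$,
\[
w_{[j,(j+t)/2)}(z)\ge w_{[j,(j+t)/2)}(\xi)-O(1)\ge\sqrt{\log D}-O(1).
\]
If instead $|\zeta-\xi|>p^{D/2-t}$, we gain a factor $p^{-cD/2}$ from the denominator. So by \eqref{eq_master} the range contributes at most $\exp(O(\sigma(2D))-c\sqrt{\log D})$. Now sum over $D$.
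\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_exp}]
Let $L$ be a large integer, and put $d=\lfloor L^{1/5}\rfloor$ and $T=\sqrt{\log L}$. The number $1$ has level $-1$ or $-2$, and $w_i(1)=0$ for $i\ge0$. Taking $j'$ to be this level in \eqref{eq_stewart}, we get
\begin{equation}\label{eq_uniform}
\ell_j(L^{1/10})\ge2T\qquad(L^{1/10}\le j\le L).
\end{equation}

\emph{Minor frequencies.} Let $d\le M\le L/4$. Call $z\in\cL_L/\ZZ^2$ \emph{resonant} if $\zeta-\xi+\tau\in\ZZ$. Call it \emph{major} if $z=z_0+z_1$, where $z_0\in\cL_M/\ZZ^2$ is resonant and $|z_1|\le p^{d-L}$. This representation is unique. Call all other $z$ \emph{minor}.

We claim that $z$ is major whenever $w_{[0,L)}(z)<T$ and $\|\zeta-\xi+\tau\|<p^{T-L}$. There are $\gg\log L$ disjoint intervals $[i,4i)$ with $L^{1/10}\le i\le d$, so on one of them $w_j(z)<1/(2q)$ throughout. By \eqref{eq_exp}, applied to each coordinate, $z=z_0+z_1$ with $z_0\in\cL_i$ and $|z_1|\ll p^{-4i}$. The rational number $\zeta_0-\xi_0+\tau$ has denominator $O(p^{2i})$ and is within $O(p^{-4i})$ of an integer. So $z_0$ is resonant, and $|\zeta_1-\xi_1|<p^{T-L}$. If $|z_1|>p^{d-L}$, then $\xi_1$ has a level $j\in[i,L-d)$. For $I=[j,j+L^{1/10})$ we would get
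\[
w_I(z)=w_I(z_1)\ge w_I(\xi_1)-1\ge T
\]
from \eqref{eq_uniform}. This contradiction proves the claim. Lemma \ref{lem_square}, applied to $[0,1)^2$ and $O(1)$ integer translates of $\tau$, now gives
\begin{equation}\label{eq_minor}
\sum_{z\text{ minor}}\frac{|\Phi_{0,L}(z)|}{1+p^L\|\zeta-\xi+\tau\|}\ll e^{-cT-c\Delta L}.
\end{equation}

\emph{The constant $\fB(\tau)$.} Let $\fB^{\alpha,\beta}_M(\tau)$ be the mean value of the periodic function $U^{\alpha,\beta}_{0,M}(n)\e(\tau n)$ on $\ZZ$, and let $\fB_M=\fB_M^{0,0}$. By orthogonality, $\fB^{\alpha,\beta}_M(\tau)$ is the sum of $\Phi_{0,M}(z_0)$ over the resonant $z_0\in\cL_M/\ZZ^2$. If $\alpha=\beta=0$, then $\Phi_{0,M}(z_0)=\Phi_{0,L}(z_0)$ for such $z_0$. Take $L=4M$. The points of $\cL_{2M}\setminus\cL_M$ are then minor, so \eqref{eq_minor} bounds $\fB_{M'}(\tau)-\fB_M(\tau)$ for $M\le M'\le2M$. Summing dyadically, we see that $\fB(\tau)=\lim\fB_M(\tau)$ exists and that
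\begin{equation}\label{eq_B}
\fB_M(\tau)=\fB(\tau)+O\bigl(e^{-c\sqrt{\log M}}\bigr).
\end{equation}
In particular, $|\fB_M^{\alpha,\beta}(\tau)|\le\fB_M(0)\ll1$.

\emph{Major frequencies.} Now put
\begin{equation}\label{eq_LM}
C_1=\lceil\log_p(pq)\rceil,\qquad L=\lfloor\log_pN\rfloor+C_1,\qquad M=\lfloor(\log N)^{1/4}\rfloor+C_1 .
\end{equation}
Then $N\le Q_L\le p^L\ll N$. With $\Pi=N^{-\gamma}(Z_p(x)/p)^L(Z_q(y)/q)^{\kappa(L)}\asymp1/N$, we have
\begin{equation}\label{eq_Psi}
\Psi(N)=\Pi\int_0^NU_{L-M,L}(u)\,du\le e^{O(\sigma(L))},
\end{equation}
where the bound follows from \eqref{eq_fourier} and \eqref{eq_master}. The left side of the proposition equals
\[
\Pi\sum_{z\in\cL_L/\ZZ^2}\Phi_{0,L}(z)\sum_{0\le n<N}\e((\zeta-\xi+\tau)n).
\]
The minor terms are acceptable by \eqref{eq_minor}. For major $z=z_0+z_1$, the inner sum depends only on $z_1$, and equals $\int_0^N\e((\zeta_1-\xi_1)u)\,du+O(p^d)$. Moreover, with $\omega=1$,
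\begin{align*}
\Phi_{0,L}(z)&=\Phi_{0,M}(z_0)\Phi_{M,L}(z_1)+O(p^{-L/2}),\\
\Phi_{M,L}(z_1)&=\Phi_{M,L-M}(0)A_{L-M,L}(z_1)+O(p^{d-M}).
\end{align*}
There are at most $p^M$ values of $z_0$ and $O(p^{2d})$ values of $z_1$. We insert the first formula, sum over $z_0$, and then insert the second. The major terms give
\[
\fB^{\alpha,\beta}_M(\tau)\,\Phi_{M,L-M}(0)\,\Pi\sum_{|z_1|\le p^{d-L}}A_{L-M,L}(z_1)\int_0^N\e((\zeta_1-\xi_1)u)\,du+O(p^{3d-M}).
\]
Here $|\Phi_{M,L-M}(0)|\le e^{-c\Delta L}$. By \eqref{eq_uniform}, no $j\in[L-2M,L-d]$ obstructs $L$. So Lemma \ref{lem_tail} with $k=M$ lets us complete the sum over $z_1$ to $\int_0^NU^{\alpha,\beta}_{L-M,L}$, with total error $O(e^{-cT-c\Delta L})$.

Finally, $|U^{\alpha,\beta}_{s,t}-U_{s,t}|\ll M\sqrt\Delta\,U_{s,t}$ on windows of length $M$, and
\[
\varphi(\alpha)^{\lfloor\log_pN\rfloor}\psi(\beta)^{\lfloor\log_qN\rfloor}=\Phi_{M,L-M}(0)\bigl(1+O(M\sqrt\Delta)\bigr).
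\]
Since $M\sqrt\Delta\,e^{-c\Delta L}\ll L^{-1/4}e^{-c\Delta L/2}$, the proposition follows from \eqref{eq_B} and \eqref{eq_Psi}.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}
We begin with lower bounds, for which $\alpha=\beta=0$. Put
\[
U^\flat_{s,t}(u)=U_{s,t}(u)\,\omega^\flat(u/p^s)\,\omega^\flat(u/Q_s).
\]
Call $t$ \emph{$(d,k)$-generic} if $|\zeta-\xi|\ge p^{-t-k/2}$ for all $z\in\cL_t$ with $0<|z|\le p^{d-t}$. If $k\ge1$ and $t$ is not $(d,k)$-generic, then $\lambda_t$ is within $p^{-k/2}$ of a quotient of two positive integers that are at most $p^d$.

\begin{lemma}\label{lem_good}
There is a constant $C_2$ with the following property. Let $[s,t)$ have length at most $K$, and let $d\ge C_2$, $k\ge6d$ and $k'\ge C_2\sigma(K)$ be integers. Suppose that $t$ is $(d,k)$-generic and that no $j\in[s-k',t-d]$ obstructs $t$. Then $\int_\cI U^\flat_{s,t}\ge|\cI|/2$ for every interval with $|\cI|\ge p^{t+k}$.
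\end{lemma}
\begin{proof}
In \eqref{eq_fourier}, the term $z=0$ equals $|\cI|$. The other terms with $|z|\le p^{d-t}$ give $O(p^{2d+t+k/2})=O(p^{-d}|\cI|)$. By Lemma \ref{lem_tail}, the remaining terms give at most $|\cI|/4$ in absolute value.
\end{proof}

\begin{lemma}\label{lem_lower}
Let $\mu$ be Lebesgue measure, or counting measure on the multiples of a fixed positive integer. If $[s,t)$ has large length $K$ and $|\cI|\gg p^t$, then
\[
\int_\cI U_{s,t}\,d\mu\ge|\cI|\,e^{-O(\sigma^2)} .
\]
\end{lemma}
\begin{proof}
Let $d=\lceil\sigma\rceil$, and let $C_3$ and then $C_4$ be large integers. Put $k=C_4d$. If neither $n$ nor $n-C_3d$ were $(d,k)$-generic, we would have $\rho\lambda_n/\lambda_{n-C_3d}=1+O(p^{-k/2})$ with $\rho$ rational of height $O(d)$. This is impossible, because the left side is a rational number other than $1$ of height $O(C_3d)$. So every interval of length $k$ contains a $(d,k)$-generic integer.

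Deleting one position from the window changes $U_{s,t}$ by a bounded factor. At a cost of $e^{O(k)}$ we may therefore assume that $s\ge2k$ and $|\cI|\ge2p^{t+k}$.

Put $t_0=t$. Given $t_{i-1}$, choose a $(d,k)$-generic $t_i'\in[t_{i-1}-2k,t_{i-1}-k]$. Let $t_i$ be the largest $j\in[s-k,t_i'-d]$ that obstructs $t_i'$, and put $J_i=[\max(s,t_i+k+1),t_i')$. If there is no such $j$, put $J_i=[s,t_i')$ and stop.

With $G_i=t_{i-1}-t_i\ge k$, we have $t_i'-t_i\ge\max(d,G_i-2k)\ge2\sqrt{G_i}$. So every index is special, and by Lemma \ref{lem_chain} there are $O(\sigma)$ steps. The nonempty $J_i$ satisfy the hypotheses of Lemma \ref{lem_good} with $k'=k$. They are at least $2k$ apart, and they cover all but $O(\sigma^2)$ positions of the window. We delete the uncovered positions.

Say that a measure $\nu$ has the property $\mathcal P(n,\rho)$ if $\nu(\cI')\ge\rho|\cI'|$ for all intervals with $|\cI'|\ge2p^{n+k}$. The measure $\mu$ has $\mathcal P(0,c)$. Let $[s_1,t_1^*)$ be one of the nonempty $J_i$. We show that if $\nu$ has $\mathcal P(s_1-2k,\rho)$, then $U_{s_1,t_1^*}\,\nu$ has $\mathcal P(t_1^*,\rho/8)$. The lemma follows by applying this to the $J_i$ from the lowest to the highest.

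The multiples of $p^{s_1}$ and of $Q_{s_1}$ cut $\RR$ into half-open cells on which $U_{s_1,t_1^*}$ is constant. A cell on which $U^\flat_{s_1,t_1^*}$ does not vanish identically has length at least $Q_{s_1}/4\ge2p^{s_1-k}$. So on every cell
\[
\int U_{s_1,t_1^*}\,d\nu\ge\tfrac9{16}\rho\int U^\flat_{s_1,t_1^*}(u)\,du .
\]
If $|\cI'|\ge2p^{t_1^*+k}$, the cells contained in $\cI'$ form an interval of length at least $|\cI'|/2$. By Lemma \ref{lem_good}, they contribute at least $\frac9{64}\rho|\cI'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $L,M$ be as in \eqref{eq_LM}. Property (1) follows from \eqref{eq_Psi} and Lemma \ref{lem_lower}.

\emph{The asymptotic formula.} We have $x^{s_p(n)}y^{s_q(n)}=1$ whenever $as_p(n)=bs_q(n)$. Hence
\[
\mathcal C_r(N)+1=\int_{\RR/\ZZ}\ \sum_{0\le n<N}x^{s_p(n)}y^{s_q(n)}\e\bigl(v(as_p(n)-bs_q(n))\bigr)\,dv .
\]
Write $av=\alpha_0+\alpha$ and $-bv=\beta_0+\beta$, where $\alpha_0$ and $\beta_0$ are nearest multiples of $1/(p-1)$ and $1/(q-1)$. Since $s_p(n)\equiv n\bmod(p-1)$ and $s_q(n)\equiv n\bmod(q-1)$, the integrand is the sum in Proposition \ref{prop_exp} with $\tau=\alpha_0+\beta_0$. Only finitely many $\tau$ occur modulo $1$.

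Let $h=\gcd(a(p-1),b(q-1))$. The continuous function $\Delta$ of $v$ vanishes exactly at the points $l/h$. For $v=l/h+u$ with $u$ small, we have $\alpha=au$, $\beta=-bu$ and $\tau=(a-b)l/h$. As $\Gamma'(\theta)=0$,
\begin{align*}
\varphi(\alpha)^{\lfloor\log_pN\rfloor}\psi(\beta)^{\lfloor\log_qN\rfloor}&=\exp\bigl((\Gamma(\theta+2\pi iau)-\gamma)\log N+O(|u|)\bigr)\\
&=\exp\bigl(-2\pi^2a^2\Gamma''(\theta)u^2\log N+O(|u|+|u|^3\log N)\bigr).
\end{align*}
Integrating over $v$ gives
\[
\mathcal C_r(N)=\frac{N^\gamma}{a\sqrt{2\pi\Gamma''(\theta)\log N}}\Bigl(\fS\Psi(N)+O\bigl(e^{-c\sqrt{\log\log N}}\bigr)\Bigr),
\]
where
\begin{equation}\label{eq_S}
\fS=\sum_{l\bmod h}\fB\Bigl(\frac{(a-b)l}h\Bigr).
\end{equation}
Let $\fS_M$ be the same sum with $\fB_M$ in place of $\fB$. It is $h$ times the mean value of $U_{0,M}(n)\mathbf 1_{h\mid(a-b)n}$. So $\fS_M\ge\exp(-O(\sigma(M)^2))$ by Lemma \ref{lem_lower}. For large $M$ this exceeds the error in \eqref{eq_B}, and hence $\fS>0$. Together with property (1), this proves \eqref{eq_main}. If $p,q$ are coprime, then $\fB_M(0)=1$ by the Chinese remainder theorem, which gives the stated value of $\fS$ for $r=1$.

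\emph{Property (2).} Call $t$ \emph{$d$-clear} if no $j$ with $d\le t-j\le\sqrt t$ obstructs $t$. For large $d$, the integers that are not $d$-clear have upper density $O(d^{-2})$. Indeed, if $j$ obstructs $t$ and $D\le t-j<2D$, then $\ell_j(D/2)<\sqrt{\log2D}$. By \eqref{eq_stewart}, two such $j$ differ by less than $D$ or by more than $D^3$. This accounts for $O(D+B/D^2)$ integers $t\le B$, and we sum over $D=2^\nu d\le\sqrt B$.

Fix a large $d$, put $m=4d$, and let $L$ be large and $d$-clear. Formula \eqref{eq_Psi} also represents $\Psi_m(N)$, with $m+C_1$ in place of $M$. Expand both integrals by \eqref{eq_fourier}. By Lemma \ref{lem_tail} with $k=M$, the terms with $|z|>p^{d-L}$ contribute $O(e^{-c\sqrt{\log d}})$ to each of $\Psi(N)$ and $\Psi_m(N)$. There are $O(p^{2d})$ other terms, and their coefficients differ by $O(p^{d-m})$. Hence
\[
\Psi(N)-\Psi_m(N)\ll e^{-c\sqrt{\log d}} .
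\]
As $\Psi_m$ is bounded, this also bounds $\Psi(N)$ from above.

The sequence $\log_q\lambda_t$ is equidistributed in $[0,1)$. So the integers that are not $(d,k)$-generic have arbitrarily small upper density once $k\ge6d$ is large. If $t=L-C_1-k$ is $d$-clear and $(d,k)$-generic, Lemma \ref{lem_good} with $k'=M$ gives
\[
\Psi(N)\gg_k\frac1N\int_0^NU^\flat_{L-M,t}(u)\,du\ge\frac12 .
\]
The excluded $L$ have small upper density, so the excluded $N$ have small upper logarithmic density.

\emph{Property (3).} Since $r\ne r_0$, we have $\theta\ne0$. Suppose that $\theta>0$, so that $x>1>y$. Fix a large integer $n$ and put $d=p^n$. The $i$ for which some power $N_2$ of $q$ lies in $p^i[1+p^{-n},1+2p^{-n}]$ have density $\asymp p^{-n}$. Hence there are infinitely many such $i$ for which $t=i-n$ is $d$-clear, and for which $N_1=p^i$ and $N_2$ have the same $L$ and $M$.

On $[N_1,N_2)$, all but $O(1)$ of the digits that enter $U_{t,L}$ are $0$ in base $p$ and $q-1$ in base $q$. So $U_{t,L}\ll e^{-cn}$ there. By \eqref{eq_master} with $D=d$ and Lemma \ref{lem_tail}, $\int_{N_1}^{N_2}U_{L-M,t}\le p^te^{O(\sigma(d))}$. Since $\sigma(d)=o(n)$, we get
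\[
N_2^\gamma\Psi(N_2)-N_1^\gamma\Psi(N_1)\ll N_1^\gamma p^{-n}e^{-cn/2}.
\]
If $\Psi$ had a limit, it would be positive and finite by (2). The left side would then be $\gg N_1^\gamma p^{-n}$ for large $i$, which is a contradiction for large $n$. For $\theta<0$ the argument is the same, with $N_1$ a power of $q$ in $p^i[1-2p^{-n},1-p^{-n}]$ and $N_2=p^i-1$.
\end{proof}

\section{Proof of Theorem \ref{thm_range}}\label{sec_range}
Put
\[
\Lambda_p=\sup_u\sum_{0\le n<p}|\varphi(u+n/p)|,\qquad\Lambda_q=\sup_u\sum_{0\le n<q}|\psi(u+n/q)| .
\]
These numbers are unchanged when $\varphi$ and $\psi$ are translated. So $r$ is moderate as soon as $\log_p\Lambda_p+\log_q\Lambda_q<1$. By Parseval's identity,
\begin{equation}\label{eq_parseval}
\sum_{0\le n<p}|\varphi(u+n/p)|^2=pZ_p(x^2)/Z_p(x)^2,
\end{equation}
and likewise for $\psi$.

\begin{proof}[Proof of Theorem \ref{thm_range}]
(1) For $r=r_0$ we have $x=y=1$. The Cauchy--Schwarz inequality and \eqref{eq_parseval} give $\Lambda_p\le\sqrt p$ and $\Lambda_q\le\sqrt q$. Equality in the second bound would force the $q$ numbers $|\sin\pi(u+n/q)|$ to coincide for some $u$, which is impossible for $q\ge3$. The claim follows because $\Lambda_p$ and $\Lambda_q$ depend continuously on $r$.

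(2) Here $\Gamma'(0)<0$ and $\Gamma'(1/5)=0.0035\ldots$, so $0<\theta<1/5$. In base $2$, the right side of \eqref{eq_parseval} is $1+\tanh^2(\theta/2)<1.01$. Thus $\Lambda_2<\sqrt{2.02}$. In base $3$ it is $3(2\cosh\theta-1)/(2\cosh\theta+1)<1.03$. Moreover,
\[
|\psi(u)|^2=\frac{1+4\sinh^2\theta+4v\cosh\theta+4v^2}{(1+2\cosh\theta)^2},\qquad v=\cos2\pi u .
\]
At one of the three points $u+n/3$ we have $-1\le v\le-1/2$, and by convexity in $v$ we have $|\psi|<0.35$ there. Applying Cauchy--Schwarz to the other two points gives
\[
\Lambda_3\le\max_{0\le\rho\le0.35}\Bigl(\rho+\sqrt{2(1.03-\rho^2)}\Bigr)<1.7 .
\]
Hence $\log_2\Lambda_2+\log_3\Lambda_3<0.508+0.484<1$.

(3) The coefficients $x^n/Z_p(x)$ of $\varphi$ are monotone and at most $1/p+|\theta|$. By partial summation, $|\varphi(u)|\ll(1/p+|\theta|)\min(p,\|u\|^{-1})$. The same argument applies to $\psi$. So, with absolute constants,
\[
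\Lambda_p\ll(1+p|\theta|)\log p,\qquad\Lambda_q\ll(1+qr|\theta|)\log q .
\]
Let $m_p=xZ_p'(x)/Z_p(x)$ and $m_q=yZ_q'(y)/Z_q(y)$. The equation $\Gamma'(\theta)=0$ reads $m_p/\log p=rm_q/\log q$.

If $\theta\le0$, then $|\theta|m_p\le1$ and $m_q\ge(q-1)/2$. This gives $qr|\theta|\ll_A1$, and hence $p|\theta|\ll_Ap^{1-\eps}$. If $\theta\ge0$, then $r\theta m_q\le1$ and $m_p\ge(p-1)/2$. This gives $p\theta\ll1$, and hence $qr\theta\ll q^{1-\eps/A}$. In both cases
\[
\log_p\Lambda_p+\log_q\Lambda_q\le1-\eps/A+o(1)\qquad(p\to\infty),
\]
so $r$ is moderate for large $p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BST} R. de la Bret\`eche, T. Stoll and G. Tenenbaum, \emph{Somme des chiffres et changement de base}, Ann. Inst. Fourier 69 (2019), 2507--2518.
\bibitem{Bu} Y. Bugeaud, \emph{$B'$}, arXiv:2209.00275.
\bibitem{DHLL} J.-M. Deshouillers, L. Habsieger, S. Laishram and B. Landreau, \emph{Sums of the digits in bases $2$ and $3$}, in: Number theory --- Diophantine problems, uniform distribution and applications, Springer, 2017, 211--217.
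\bibitem{Dr} M. Drmota, \emph{The joint distribution of $q$-additive functions}, Acta Arith. 100 (2001), 17--39.
\bibitem{DS} M. Drmota and L. Spiegelhofer, \emph{The joint distribution of binary and ternary digits sums}, arXiv:2501.00850.
\bibitem{Er} P. Erd\H{o}s, \emph{Some unconventional problems in number theory}, Math. Mag. 52 (1979), 67--70.
\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.
\bibitem{FM} \'E. Fouvry and C. Mauduit, \emph{Sommes des chiffres et nombres presque premiers}, Math. Ann. 305 (1996), 571--599.
\bibitem{Fu} H. Furstenberg, \emph{Intersections of Cantor sets and transversality of semigroups}, in: Problems in analysis, Princeton Univ. Press, 1970, 41--59.
\bibitem{Je} P. Jelinek, \emph{Ratio of sum of digits functions in two bases}, arXiv:2608.14241.
\bibitem{Mat} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv. Math. 64 (2000), 1217--1269.
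\bibitem{May} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. 217 (2019), 127--218.
\bibitem{SS} H. G. Senge and E. G. Straus, \emph{PV-numbers and sets of multiplicity}, Period. Math. Hungar. 3 (1973), 93--100.
\bibitem{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) 189 (2019), 319--391.
\bibitem{Sp} L. Spiegelhofer, \emph{Collisions of digit sums in bases $2$ and $3$}, Israel J. Math. 258 (2023), 475--502.
\bibitem{St} C. L. Stewart, \emph{On the representation of an integer in two different bases}, J. Reine Angew. Math. 319 (1980), 63--72.
\bibitem{Tao} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.
\bibitem{Wu} M. Wu, \emph{A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets}, Ann. of Math. (2) 189 (2019), 707--751.
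\end{thebibliography}
\end{document}
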